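\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Det}{\mathcal{D}\mathrm{et}\,}

\begin{document}

\title[A short proof of $C^{1,1/3-}$ flexibility]
{A short proof of $C^{1,1/3-}$ flexibility for the two dimensional
Monge--Amp\`ere equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cao, Hirsch and Inauen proved that every continuous function on a planar
domain is a uniform limit of very weak $C^{1,\theta}$ solutions of the
Monge--Amp\`ere equation, for any $\theta<\frac13$ and any right hand side in
$L^{3/2}$. We give a short and elementary proof. Each stage adds one explicit
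corrugation, in a direction that alternates between the two axes, and all
errors are measured by the $\ell^1$ norm of their Fourier coefficients. The
argument needs no mollification, no Schauder estimates and no iteration inside
a stage.
\end{abstract}

\maketitle

\section{Introduction}

Given a bounded open set $\Omega\subset\R^2$ and a function $f$ on it, we
consider the Monge--Amp\`ere equation
\begin{equation}\label{e:MA}
\Det D^2v=f\quad\text{in }\Omega\,.
\end{equation}
Its left hand side is the very weak Hessian of Iwaniec \cite{Iwaniec},
\begin{equation}\label{e:weak}
\Det D^2v:=\partial_{12}(\partial_1v\,\partial_2v)
-\tfrac12\partial_{22}\big((\partial_1v)^2\big)
-\tfrac12\partial_{11}\big((\partial_2v)^2\big)\,,
\end{equation}
which equals $\det D^2v$ when $v$ is smooth. A function $v\in C^1$ satisfying
\eqref{e:MA} in the sense of distributions is a \emph{very weak solution}. Our
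purpose is to give a simple proof of the following theorem.

\begin{theorem}\label{t:main}
Let $\Omega\subset\R^2$ be open and bounded, let $f\in L^p(\Omega)$ with
$p\geq\frac32$, and let $0<\theta<\frac13$. Then for every
$\underline v\in C^0(\bar\Omega)$ and every $\epsilon>0$, equation
\eqref{e:MA} has a very weak solution $\overline v\in C^{1,\theta}(\bar\Omega)$
with
\[
\sup_{\Omega}|\overline v-\underline v|<\epsilon\,.
\]
\end{theorem}

This is the main result of Cao, Hirsch and Inauen \cite{CHI}. They take
$\Omega$ smooth and simply connected, which will not be needed here. The ranges
$\theta<\frac17$ and $\theta<\frac15$ had been obtained earlier by Lewicka and
Pakzad \cite{LP} and by Cao and Sz\'ekelyhidi \cite{CS}. The exponent $\frac13$
is still the best one known; see the overview in \cite{IL2}.

\subsection{Connection to earlier convex integration schemes}
The works \cite{LP,CS,CHI} adapt the construction of isometric embeddings by
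Nash and Kuiper \cite{Nash,Kuiper}, in the quantitative form of \cite{CDS}, to
the system
\begin{equation}\label{e:VK}
\tfrac12\nabla v\otimes\nabla v+\mathrm{sym}\nabla w=A\,,\qquad
-\mathrm{curl\,curl}\,A=f\,.
\end{equation}
A \emph{stage} of such a scheme mollifies an approximate solution and then adds
several corrugations, which together reduce all entries of the matrix defect.

We know of two ways to reach the exponent $\frac13$. In \cite{CHI}, and in its
reworking by Lewicka \cite{Lewicka}, part of the error of the first corrugation
is absorbed into its amplitude. This takes an iteration in the spirit of
K\"all\'en \cite{Kallen} and anisotropic Schauder estimates of high order. The
second way was developed for isometric immersions in \cite{CHI2} and refined in
\cite{Inauen}, and both papers point out that it applies to \eqref{e:MA}; see
also \cite{IL1}. It combines repeated integration by parts with a simpler
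K\"all\'en iteration. In both approaches every stage contains an inner
iteration, whose length and whose number of controlled derivatives tend to
infinity as $\theta\uparrow\frac13$.

The proof below has no inner iteration and no auxiliary field $w$, and it
controls only two derivatives of $v$. It is tailored to \eqref{e:MA}: unlike
the methods above, it does not treat \eqref{e:VK} for an arbitrary H\"older
continuous $A$.

\subsection{Strategy of proof}
We pass to the torus, write $f=\Delta h$, and consider approximate solutions
with a scalar defect:
\[
\det D^2v=\Delta h+\partial_{22}\rho+\partial_{11}\sigma\,.
\]
Fix a large integer $N$. Suppose that $v,\rho,\sigma$ have frequency at most
$\mu$, that $\rho$ has size $\delta$, that $\sigma$ has the smaller size
$\delta N^{-2}$, and that $D^2v$ has size $N\delta^{1/2}\mu$. We add to $v$ the
corrugation
\[
u=\frac{2a}{\lambda}\cos(\lambda x_1)\,,\qquad a^2\approx4\delta+\rho\,,\qquad
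\lambda=N^3\mu\,,
\]
where $a$ has frequency at most $N\mu$. This cancels $\partial_{22}\rho$ and
creates errors of two kinds. Those that oscillate rapidly in $x_1$ can be
integrated twice in $x_1$. They therefore have the form $\partial_{11}g$, and
$g$ turns out to have size $\delta N^{-2}$, like $\sigma$. The remaining errors
have size $\delta N^{-4}$, which is small enough to leave them alone. We are
thus back in the initial situation, with the axes interchanged and with
$(\delta^{1/2},\mu)$ replaced by roughly $(\delta^{1/2}/N,N^3\mu)$. This gives
the exponent $\frac13$.

To make the argument rigorous we use trigonometric polynomials and the norm of
the Wiener algebra. In this norm, products, square roots, derivatives and their
inverses are all estimated in a line or two. By the Hausdorff--Young
inequality, $f\in L^{3/2}$ gives just the decay of $\hat h$ that the scheme
requires.

Several ingredients come from earlier work. The reduction to a diagonal defect
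is due to \cite{CS}. Passing the oscillatory error of one corrugation on to the
next is the key idea of \cite{CHI}, and our inversion of $\partial_{11}$ is a
scalar form of the integration by parts in \cite{CHI2,IL1}. Removing one
component of the error at a time, in alternating directions, was done by Isett
and Vicol \cite{IV} for active scalar equations. Schemes with a scalar defect
were used for the SQG equation in \cite{IM,CKL}, in the latter paper with a
square root truncated in frequency. What we add is the observation that
alternating single corrugations already give the exponent $\frac13$ for
\eqref{e:MA}, and that the whole scheme can be run in the Wiener algebra.

\subsection{Organization of the paper}
Section \ref{s:prelim} contains the facts on Fourier series that we use. The
stage is constructed in Section \ref{s:stage} and iterated in Section
\ref{s:main}. The effect of one corrugation, stated in Lemma \ref{l:decomp}, is
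computed in Section \ref{s:decomp}.

\section{Preliminaries}\label{s:prelim}

\subsection{Notations and the Wiener norm}
We consider real valued functions $g=\sum_{k\in\Z^2}\hat g(k)e^{ik\cdot x}$ on
$\T^2=\R^2/(2\pi\Z)^2$, which carries the normalized Lebesgue measure. We write
$\|g\|_0$ and $\|g\|_{1,\theta}$ for the $C^0$ and $C^{1,\theta}$ norms, and
\[
\|g\|:=\sum_{k\in\Z^2}|\hat g(k)|\,,\qquad
\|D^2g\|:=\max_{i,j}\|\partial_{ij}g\|\,.
\]
Since the Fourier coefficients of a product are given by a convolution, the
functions with $\|g\|<\infty$ form a Banach algebra, and
\begin{equation}\label{e:algebra}
\|g\|_0\leq\|g\|\,,\qquad\|gh\|\leq\|g\|\,\|h\|\,.
\end{equation}
For an integer $\mu\geq1$, let $\cP_\mu$ be the space of real trigonometric
polynomials with $\hat g(k)=0$ whenever $|k|_\infty:=\max(|k_1|,|k_2|)>\mu$.
Then $\cP_\mu\cdot\cP_\nu\subset\cP_{\mu+\nu}$. Estimating each Fourier mode
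separately, we get
\begin{equation}\label{e:bernstein}
\|\partial_ig\|\leq\mu\|g\|\,,\qquad
\|g\|_{1,\theta}\leq C\mu^{1+\theta}\|g\|\qquad\text{for }g\in\cP_\mu\,.
\end{equation}
Here and below, $C$ stands for an absolute constant.

\subsection{Antiderivatives and square roots}

\begin{lemma}\label{l:invert}
Let $\mu\geq1$ be an integer.
\begin{itemize}
\item[(i)] Let $G\in\cP_\mu$ and $L>0$, and assume that $\hat G(k)=0$ for
$|k_1|<L$. Then $G=\partial_{11}g$ for some $g\in\cP_\mu$ with
$\|g\|\leq L^{-2}\|G\|$.
\item[(ii)] If $a\in\cP_\mu$, then $\det D^2a=\Delta e$ for some
$e\in\cP_{2\mu}$ with $\|e\|\leq2\mu^2\|a\|^2$.
\item[(iii)] If $f\in L^{3/2}(\T^2)$ has mean zero, then $f=\Delta h$ for some
$h$ with $\|h\|<\infty$ and
\[
\sum_{|k|_\infty>\mu}|\hat h(k)|\leq4\|f\|_{L^{3/2}}\,\mu^{-2/3}\,.
\]
\end{itemize}
\end{lemma}

\begin{proof}
For (i), divide the nonzero coefficients $\hat G(k)$ by $-k_1^2$. For (ii),
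apply $\Delta^{-1}$ to \eqref{e:weak}. The multipliers $k_ik_j/|k|^2$ are
bounded by $1$, so
\[
\|e\|\leq\|\partial_1a\,\partial_2a\|+\tfrac12\|(\partial_1a)^2\|
+\tfrac12\|(\partial_2a)^2\|\leq2\mu^2\|a\|^2\,.
\]
For (iii), set $\hat h(0)=0$ and $\hat h(k)=-\hat f(k)/|k|^2$ for $k\neq0$. The
Hausdorff--Young inequality \cite[Chapter 8]{Folland} states that
$\|\hat f\|_{\ell^3}\leq\|f\|_{L^{3/2}}$. There are $8n$ points $k\in\Z^2$ with
$|k|_\infty=n$, so H\"older's inequality gives
\[
\sum_{|k|_\infty>\mu}|\hat h(k)|
\leq\|\hat f\|_{\ell^3}\Big(\sum_{n>\mu}8n\cdot n^{-3}\Big)^{2/3}
\leq\|f\|_{L^{3/2}}\Big(\frac8\mu\Big)^{2/3}\,.\qedhere
\]
\end{proof}

\begin{lemma}\label{l:root}
Let $\delta>0$, let $\rho\in\cP_\mu$ satisfy $\|\rho\|\leq\delta$, and let
$N\geq4$ be an integer. Then there is $a\in\cP_{N\mu}$ with
\[
\|a\|\leq3\delta^{1/2}\,,\qquad\|4\delta+\rho-a^2\|\leq4\delta N^{-4}\,.
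\]
\end{lemma}

\begin{proof}
Consider the binomial series
\[
b=2\delta^{1/2}\sum_{j=0}^\infty\binom{1/2}{j}\Big(\frac{\rho}{4\delta}\Big)^j,
\]
and let $a\in\cP_{N\mu}$ be its partial sum over $j\leq N$. By
\eqref{e:algebra} and $|\binom{1/2}{j}|\leq1$, the $j$-th term has norm at most
$2\delta^{1/2}4^{-j}$. Hence $\|a\|,\|b\|\leq3\delta^{1/2}$ and
$\|b-a\|\leq\frac23\delta^{1/2}4^{-N}$. Since $b^2=4\delta+\rho$, we obtain
\[
\|4\delta+\rho-a^2\|\leq\|b+a\|\,\|b-a\|\leq4\delta\,4^{-N}
\leq4\delta N^{-4}\,.\qedhere
\]
\end{proof}

\section{Stage Proposition}\label{s:stage}

Fix an integer $N\geq4$. Given $\delta_0>0$ and an integer $\mu_0\geq1$, we
define the sizes and the frequencies by
\begin{equation}\label{d:parameters}
\delta_q=\Big(\frac{25}{N}\Big)^{2q}\delta_0\,,\qquad
\mu_q=(3N^3)^q\mu_0\,,\qquad q=0,1,2,\dots
\end{equation}

\begin{proposition}\label{p:stage}
Let $\{i,j\}=\{1,2\}$, and assume that $v_q,\rho_q,\sigma_q,h_q\in\cP_{\mu_q}$
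satisfy
\begin{gather}
\det D^2v_q=\Delta h_q+\partial_{jj}\rho_q+\partial_{ii}\sigma_q\,,
\label{e:defect}\\
\|\rho_q\|\leq\delta_q\,,\qquad\|\sigma_q\|\leq\delta_qN^{-2}\,,\qquad
\|D^2v_q\|\leq N\delta_q^{1/2}\mu_q\,.\label{e:sizes}
\end{gather}
Let $h_{q+1}\in\cP_{\mu_{q+1}}$ be such that
\begin{equation}\label{e:source}
\|h_{q+1}-h_q\|\leq\delta_qN^{-4}\,.
\end{equation}
Then there are $v_{q+1},\rho_{q+1},\sigma_{q+1}\in\cP_{\mu_{q+1}}$ which
satisfy \eqref{e:defect} and \eqref{e:sizes} with $q+1$ in place of $q$ and
with $i,j$ interchanged. Moreover,
\begin{equation}\label{e:increment}
\|v_{q+1}-v_q\|\leq18\,\delta_q^{1/2}\mu_{q+1}^{-1}\,.
\end{equation}
\end{proposition}

\begin{proof}
Interchanging $x_1$ and $x_2$ preserves $\det D^2$, $\Delta$, the norms and the
spaces $\cP_\mu$. We may therefore assume that $i=1$ and $j=2$.

\smallskip
\emph{Step 1: Perturbation.} Set $\nu=N\mu_q$ and $\lambda=N^3\mu_q$, so that
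$\nu/\lambda=N^{-2}$ and $\mu_{q+1}=3\lambda$. Lemma \ref{l:root} provides
$a\in\cP_\nu$ with
\begin{equation}\label{e:a}
\|a\|\leq3\delta_q^{1/2}\,,\qquad
\|4\delta_q+\rho_q-a^2\|\leq4\delta_qN^{-4}\,.
\end{equation}
We define
\[
v_{q+1}=v_q+u\,,\qquad u=\frac{2a}{\lambda}\cos(\lambda x_1)\,.
\]
Then $u\in\cP_{2\lambda}$ and $\|u\|\leq6\delta_q^{1/2}/\lambda$, which is
\eqref{e:increment}. Furthermore, by \eqref{e:bernstein},
\[
\|D^2v_{q+1}\|\leq N\delta_q^{1/2}\mu_q+24\,\delta_q^{1/2}\lambda
\leq25\,\delta_q^{1/2}\lambda\leq N\delta_{q+1}^{1/2}\mu_{q+1}\,.
\]

\smallskip
\emph{Step 2: Decomposition.} The following lemma, proved in Section
\ref{s:decomp}, describes how the determinant changes.

\begin{lemma}\label{l:decomp}
Let $\nu,\lambda$ be positive integers with $\lambda\geq4\nu$. Let
$v,a\in\cP_\nu$ and $u=2\lambda^{-1}a\cos(\lambda x_1)$. Then
\begin{equation}\label{e:decomp}
\det D^2(v+u)=\det D^2v-\partial_{22}(a^2)+\partial_{11}g+\Delta e
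\end{equation}
for some $g,e\in\cP_{3\lambda}$ with
\[
\|g\|\leq\frac{128}{\lambda}\|D^2v\|\,\|a\|
+\frac{32\nu^2}{\lambda^2}\|a\|^2\,,\qquad
\|e\|\leq\frac{4\nu^2}{\lambda^2}\|a\|^2\,.
\]
\end{lemma}

We apply it with $v=v_q$. By \eqref{e:sizes}, \eqref{e:a} and $N\geq4$,
\begin{equation}\label{e:ge}
\|g\|\leq384\,\delta_qN^{-2}+288\,\delta_qN^{-4}\leq402\,\delta_qN^{-2}\,,
\qquad\|e\|\leq36\,\delta_qN^{-4}\,.
\end{equation}

\smallskip
\emph{Step 3: The new defect.} Put $r=e+h_q-h_{q+1}$ and
\[
\rho_{q+1}=\sigma_q+g+r\,,\qquad
\sigma_{q+1}=(4\delta_q+\rho_q-a^2)+r\,.
\]
These functions belong to $\cP_{\mu_{q+1}}$. Inserting \eqref{e:defect} into
\eqref{e:decomp}, and using that $4\delta_q$ is a constant, we find
\[
\det D^2v_{q+1}=\Delta h_{q+1}+\partial_{11}\rho_{q+1}
+\partial_{22}\sigma_{q+1}\,.
\]
From \eqref{e:source} and \eqref{e:ge} we have
$\|r\|\leq37\,\delta_qN^{-4}\leq3\,\delta_qN^{-2}$. Since
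$\delta_{q+1}=625\,\delta_qN^{-2}$, it follows that
\begin{align*}
\|\rho_{q+1}\|&\leq(1+402+3)\,\delta_qN^{-2}\leq\delta_{q+1}\,,\\
\|\sigma_{q+1}\|&\leq(4+37)\,\delta_qN^{-4}\leq\delta_{q+1}N^{-2}\,.\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:main}

We first move the problem to the torus. A dilation of the variable changes $f$
only by a dilation and a constant factor, so we may assume that
$\bar\Omega\subset[-1,1]^2$. As $\Omega$ is bounded, $f\in L^{3/2}(\Omega)$. We
extend $f$ to $[-\pi,\pi]^2\setminus\Omega$ by the constant that makes its mean
vanish, and regard it as an element of $L^{3/2}(\T^2)$. Let $h$ be given by
Lemma \ref{l:invert}(iii). By the Stone--Weierstrass theorem there is a real
trigonometric polynomial $v_0$ with
$\sup_\Omega|v_0-\underline v|<\epsilon/2$. By Lemma \ref{l:invert}(ii),
$\det D^2v_0=\Delta e_0$ for a trigonometric polynomial $e_0$.

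Next we choose $N$, $\delta_0$ and $\mu_0$, in this order. Because
$3\theta<1$, there is an integer $N>25$ with
\[
\kappa:=\frac{25}{N}\,(3N^3)^\theta<1\,.
\]
We set
\[
\delta_0=N^4\big(1+4\|f\|_{L^{3/2}}+\|h\|+\|e_0\|\big)\,,
\]
and take the integer $\mu_0$ so large that
\begin{equation}\label{e:mu0}
v_0,e_0\in\cP_{\mu_0}\,,\qquad\|D^2v_0\|\leq\mu_0\,,\qquad
\delta_0^{1/2}\mu_0^{-1}<\epsilon/2\,.
\end{equation}

With $\delta_q,\mu_q$ as in \eqref{d:parameters}, let $h_q\in\cP_{\mu_q}$ be the
partial sum of the Fourier series of $h$ over $|k|_\infty\leq\mu_q$. Since
$\mu_q\geq N^{3q}$ and $\delta_q\geq N^{-2q}\delta_0$, Lemma
\ref{l:invert}(iii) gives
\[
\|h_{q+1}-h_q\|\leq\|h-h_q\|\leq4\|f\|_{L^{3/2}}N^{-2q}\leq\delta_qN^{-4}\,.
\]
Thus \eqref{e:source} holds for every $q$. The functions
$\rho_0=\sigma_0=e_0-h_0$ have norm at most
$\|e_0\|+\|h\|\leq\delta_0N^{-4}$, so \eqref{e:defect} and \eqref{e:sizes} hold
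for $q=0$. Proposition \ref{p:stage} now produces $v_q,\rho_q,\sigma_q$ for all
$q$, with $i$ alternating between $1$ and $2$.

By \eqref{e:bernstein} and \eqref{e:increment},
\[
\|v_{q+1}-v_q\|_{1,\theta}\leq C\delta_q^{1/2}\mu_{q+1}^\theta
=C\delta_0^{1/2}\mu_1^\theta\,\kappa^q\,.
\]
Hence $v_q$ converges in $C^{1,\theta}(\T^2)$ to some $\overline v$. By
\eqref{e:increment} and \eqref{e:mu0},
\[
\|\overline v-v_0\|_0\leq18\,\delta_0^{1/2}\mu_0^{-1}\sum_{q\geq1}(3N^3)^{-q}
\leq\delta_0^{1/2}\mu_0^{-1}<\epsilon/2\,,
\]
and so $\sup_\Omega|\overline v-\underline v|<\epsilon$. Finally,
$\nabla v_q\to\nabla\overline v$, $h_q\to h$ and $\rho_q,\sigma_q\to0$, all
uniformly. In view of \eqref{e:weak}, we can pass to the limit in
\eqref{e:defect} in the sense of distributions and obtain
\[
\Det D^2\overline v=\Delta h=f\,.
\]
The restriction of $\overline v$ to $\bar\Omega$ is the required solution.
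\qed

\section{Proof of Lemma \ref{l:decomp}}\label{s:decomp}

We have $\det D^2(v+u)=\det D^2v+G_1+\det D^2u$, where
\[
G_1=\partial_{11}v\,\partial_{22}u+\partial_{22}v\,\partial_{11}u
-2\,\partial_{12}v\,\partial_{12}u\,.
\]
To compute $\det D^2u$, denote derivatives of $a$ by subscripts and write
$c=\cos(\lambda x_1)$, $s=\sin(\lambda x_1)$. Then
\begin{gather*}
\partial_{11}u=\tfrac2\lambda\big(a_{11}c-2\lambda a_1s-\lambda^2ac\big)\,,\\
\partial_{12}u=\tfrac2\lambda\big(a_{12}c-\lambda a_2s\big)\,,\qquad
\partial_{22}u=\tfrac2\lambda\,a_{22}c\,,
\end{gather*}
and therefore
\[
\det D^2u=\frac{4c^2}{\lambda^2}\det D^2a
-\frac{8sc}{\lambda}(a_1a_{22}-a_2a_{12})-4c^2aa_{22}-4s^2a_2^2\,.
\]
By the double angle formulas and $\partial_{22}(a^2)=2aa_{22}+2a_2^2$, this
reads
\[
\det D^2u=-\partial_{22}(a^2)+\frac{2}{\lambda^2}\det D^2a+G_2\,,
\]
with
\begin{align*}
G_2={}&\Big(\frac2{\lambda^2}\det D^2a-2aa_{22}+2a_2^2\Big)\cos(2\lambda x_1)\\
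&-\frac4\lambda(a_1a_{22}-a_2a_{12})\sin(2\lambda x_1)\,.
\end{align*}
Lemma \ref{l:invert}(ii) gives $2\lambda^{-2}\det D^2a=\Delta e$, where
$e\in\cP_{2\nu}$ and $\|e\|\leq4\nu^2\lambda^{-2}\|a\|^2$.

It remains to treat $G=G_1+G_2$. Each of its terms is an element of
$\cP_{2\nu}$ multiplied by the sine or cosine of $\lambda x_1$ or
$2\lambda x_1$. Since $2\nu\leq\lambda/2$, it follows that $G\in\cP_{3\lambda}$
and that $\hat G(k)=0$ for $|k_1|<\lambda/2$. These sines and cosines have norm
$1$. In particular $u\in\cP_{2\lambda}$ satisfies $\|u\|\leq2\|a\|/\lambda$,
whence $\|D^2u\|\leq8\lambda\|a\|$. Using \eqref{e:algebra} and
\eqref{e:bernstein}, we get
\begin{align*}
\|G_1\|&\leq4\|D^2v\|\,\|D^2u\|\leq32\lambda\|D^2v\|\,\|a\|\,,\\
\|G_2\|&\leq\Big(\frac{4\nu^4}{\lambda^2}+4\nu^2+\frac{8\nu^3}{\lambda}\Big)
\|a\|^2\leq8\nu^2\|a\|^2\,.
\end{align*}
By Lemma \ref{l:invert}(i) with $L=\lambda/2$, we have $G=\partial_{11}g$ for
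some $g\in\cP_{3\lambda}$ with
\[
\|g\|\leq\frac4{\lambda^2}\|G\|\leq\frac{128}{\lambda}\|D^2v\|\,\|a\|
+\frac{32\nu^2}{\lambda^2}\|a\|^2\,.
\]
This proves \eqref{e:decomp} and both estimates. \qed

\end{document}
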